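# Peer Feedback and the First Best

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a decision maker learn what she needs from experts who care mainly about their reputations, when everything they say goes on the record? We show that in a large panel she can, provided the experts put some positive weight $\beta$ on being right. A platform with no money and no information of its own questions each expert in small steps for a random length of time. It offsets the reputational effect of each step through the accuracy of the peer feedback that follows. With a continuous state and finitely many actions, $n$ such experts are asymptotically worth $n-o(n)$ sincere ones. This holds for general finite signal structures and every continuous reputational payoff. With two states, the error probability is asymptotic to the first best under an explicit condition, which Lukyanov's (2025) benchmark precisions satisfy at every ability share. When experts know their ability, approaching the first best requires feedback and a number of rounds of order $\beta^{-2}$ as $\beta$ becomes small. At $\beta=0$ it is impossible.

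## 1. Introduction

Suppose a firm asks a large group of forecasters whether next year's demand will justify a new plant. It would like to know what each has seen and how far she trusts it. The forecasters would like to be thought able, and future employers will read whatever they say. A forecaster with weak evidence will not volunteer that fact. This matters little when the answer is obvious. When the decision is close, the firm needs the information that the forecasters are least willing to give.

One remedy is to hide reports from the market. Lukyanov (2025) studies another. The record is eventually public, but a platform controls what an expert learns about her peers before her last forecast. He shows that selective disclosure can improve on both sealing and full disclosure. We ask how much of the cost of career concerns this instrument can remove. Our platform may use any finite communication protocol. It cannot make payments, keep anything off the final record, or commit the decision maker to an action.

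The construction has three parts. First, an expert reveals her information through many slightly informative answers, so that no single answer moves her reputation much. Second, her interview ends at a random time, and she then receives a recommendation based on her peers' answers. Small changes in its accuracy compensate her for the last answer she gave. Since each answer is likely to be the last, a small accuracy motive is enough. Third, the platform prolongs every interview when the decision is close. In a large panel close calls are so rare that an expert who is still being questioned attributes this to chance.

Our main result is that this procedure asymptotically removes the entire cost (Theorem 4.1 and Corollary 4.2). With a continuous state, for every $\beta>0$ and $\varepsilon>0$, a large panel of $n$ experts does essentially as well as $(1-\varepsilon)n$ experts who hand over everything they know. Experts may know all, some or nothing of their own ability. They may also rely on common sources that the market never observes.

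With two states, errors are exponentially rare and the standard is more demanding. Theorem 5.1 gives a condition under which the ratio of the error probability to its first-best value tends to one. At Lukyanov's illustrative profile, the resulting error exponent is more than twice that of his sealed equilibrium.

We also prove a converse that covers all protocols and all equilibria (Theorem 6.2). If experts know their ability and $\beta$ is small, the loss stays away from the first best unless the platform gives feedback and allows on the order of $\beta^{-2}$ reports per expert. Our construction attains this order. At $\beta=0$ no number of rounds suffices.

The positive results establish that a good equilibrium exists. They do not establish uniqueness, and the platform must know the primitives. Experts randomise their answers, although Section 4.2 gives a version in pure strategies. The required panels are very large when $\beta$ is small.

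### 1.1 Related literature

Ottaviani and Sørensen (2006) show that an expert who wants to appear well informed generically cannot report truthfully. Institutional responses include the order of speech (Ottaviani and Sørensen, 2001), the timing of reports (Li, 2007), limits on transparency (Prat, 2005; Levy, 2007; Fehrler and Hughes, 2018) and consultation among experts (Catonini, Kurbatov and Stepanov, 2024). Lukyanov and Salakhov (2026) study the disclosure of conflicts of interest in a large sealed panel. Hörner and Onuchic (2026) sustain truth-telling by an expert who competes with a quack, using the judge's freedom to break ties.

The closest paper is Lukyanov (2025). We take from it the committed platform, the public record, the accuracy reward and the factorisation of wages. Its optimality theorem concerns two experts, reveal-or-silence rules and an open set of parameters, and it leaves common sources open. We measure the best protocol in a large panel against full information.

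Gerardi, McLean and Postlewaite (2009) extract information from many experts without transfers by slightly distorting the decision. Their experts care about that decision, on which each has little influence. An expert's influence on her own reputation does not shrink as the panel grows, so a different argument is needed.

Several of our tools have antecedents. Slightly informative answers are a form of randomised response (Warner, 1965). Gradual revelation appears in Aumann and Hart (2003), and in exchange for payments in Hörner and Skrzypacz (2016). Information serves as a reward in Ely and Szydlowski (2020) and Zhao, Mezzetti, Renou and Tomala (2024). Concealing from an agent why she is being called upon is central to Gershkov and Szentes (2009), Kremer, Mansour and Perry (2014) and Mansour, Slivkins and Syrgkanis (2020). Supporting play through exact indifference follows Piccione (2002) and Ely and Välimäki (2002). The neutral messages of Section 5 are privacy-preserving signals in the sense of Strack and Yang (2024), with privacy required in one state only.

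Sections 2 and 3 present the model and construct the incentives. Sections 4 and 5 prove the first-best results. Section 6 establishes their limits.

## 2. Environment and design problem

### 2.1 Experts, evidence and decisions

There are $n$ experts and a state $\theta\in\Theta$ with prior $\mu$. Expert $i$ has an ability $\tau_i$ and privately observes a type $t_i\in T$. Both take finitely many values, and the pairs $(\tau_i,t_i)$ are independent and identically distributed given $\theta$. The type contains her signals and whatever she knows about her ability. Write $f_\theta\in\Delta(T)$ for its distribution in state $\theta$, and $\|\cdot\|$ for the $\ell^1$ norm.

A decision maker chooses from a finite set $A$ and receives a measurable payoff $u(a,\theta)\in[0,1]$. Afterwards an outcome $Y$ becomes public. Given $\theta$, it is independent of abilities and types.

The case $Y=\theta$ is state verification. More generally, $\theta$ can describe the data or model that all experts share, and $Y$ the event being forecast. Then $u$ is a conditional expected payoff, and the experts' errors are correlated given $Y$.

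**Assumption 2.1.**

1. The map $\theta\mapsto f_\theta$ is one-to-one with compact image, and $f_*=\min_{\theta,t}f_\theta(t)>0$. We give $\Theta$ the distance $\|f_\theta-f_{\theta'}\|$. The prior has full support.
2. There is a set $A_+\subseteq A$ of at least two actions, and there are nonempty open sets $\Theta_a$, $a\in A_+$, whose union has probability one. On $\Theta_a$, action $a$ is uniquely optimal.

Thus a large sincere panel would learn the state, the decision is not trivial, and ties have probability zero.

### 2.2 Timing and feasible protocols

The platform commits to a *protocol* with finitely many steps. At each step it selects an expert, sends her a private message and receives a report from a finite menu. Its choices may depend on earlier reports and on finite lotteries. An expert observes only her own exchanges with the platform. Her last report is a final forecast $r_i\in A$. Simultaneous reporting and public debate are special cases.

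The *record* $Z$ contains every message, lottery outcome and report, with names attached. The decision maker sees $Z$ and chooses optimally. An evaluator sees $(Z,Y)$ and forms a posterior $\rho_i$ over each expert's ability.

### 2.3 Payoffs and the first best

Expert $i$ receives

$$U_i=\phi(\rho_i)+\beta u(r_i,\theta),\qquad \beta\ge0,$$

where the wage $\phi$ is continuous with values in $[0,1]$. Both $\phi$ and $\beta$ are outside the platform's control. In a *sequential equilibrium*, reports are optimal at every private history, and beliefs and wages are limits of those induced by completely mixed strategies.

The *loss* of an equilibrium is the expected difference between $\max_a u(a,\theta)$ and the decision maker's payoff. Let $\mathcal L_n$ be its infimum over protocols and equilibria. Let $\mathcal L^*_n$ be the first-best loss, obtained when the decision maker observes $n$ types directly. The record is a garbling of the types, so $\mathcal L_n\ge\mathcal L_n^*$.

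## 3. Reputational response to gradual questioning

### 3.1 Wages and positions

Fix the experts' strategies. Given their types, the probability of a record is a product. One factor comes from the platform and depends only on the record. Each expert contributes another, the probability that her type makes the recorded reports in response to the recorded messages. Normalise her factor to a vector $x_i\in\Delta(T)$, and call it her *position*. Before she speaks, it is the uniform vector $x^\circ$.

**Lemma 3.1.** *Given $(Z,\theta)$, types are independent and $\mathbb P(t_i=t\mid Z,\theta)\propto x_i(t)f_\theta(t)$. Expert $i$'s wage has the form $w(x_i,\pi_i)$, where $\pi_i\in\Delta(\Theta)$ depends only on $Y$ and the other positions. Moreover,*

$$\Omega(\delta):=\sup_{\pi,\ \|x-x'\|\le\delta}|w(x,\pi)-w(x',\pi)|\longrightarrow0\quad\text{as }\delta\to0,$$

*and $\Omega(\delta)=O(\delta)$ if $\phi$ is Lipschitz.*

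*Proof.* The first statement follows from the product form. Put

$$\pi_i(d\theta)\propto\mathbb P(d\theta\mid Y)\prod_{j\ne i}(x_j\cdot f_\theta).$$

By Bayes' rule,

$$\rho_i(\tau)\propto\sum_t x_i(t)\int\mathbb P(\tau,t\mid\theta)\,\pi_i(d\theta).$$

The vector on the right has norm at least $f_*$ and is 1-Lipschitz in $x_i$. Hence $\rho_i$ is $(2/f_*)$-Lipschitz in $x_i$, uniformly in $\pi_i$. Finally, $\phi$ is uniformly continuous. ∎

### 3.2 Revelation in small steps

A *script* assigns a vector $x_g\in\Delta(T)$ to each finite string $g$ of answers in $\{+,-\}$, with $x_g=(x_{g+}+x_{g-})/2$. It has *mesh* $\delta$ if $\|x_{g\pm}-x_g\|\le\delta$ throughout. Type $t$ *follows* the script if she answers $\pm$ after $g$ with probability $x_{g\pm}(t)/(2x_g(t))$. If $x_g(t)=0$, she tosses a fair coin.

For a script starting at $x^\circ$, these probabilities telescope:

$$\mathbb P(g\mid t)=2^{-|g|}\,|T|\,x_g(t).\tag{3.1}$$

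Her position after $g$ is therefore $x_g$. Also, no string is more than $|T|$ times as likely as under fair coin tosses.

**Lemma 3.2.** *Let $x=\sum_{j=1}^Jp_jz_j$ be a convex combination of points of $\Delta(T)$, and let $0<\delta\le1$. There is a script of mesh $\delta$ that starts at $x$ and stays in the convex hull of the $z_j$. Under fair coin tosses it finishes at $z_j$, with label $j$, with probability $p_j$. The probability that it is unfinished after $k\lceil12J\delta^{-2}\rceil$ answers is at most $2^{-k}$.*

*Proof.* Write $x=qz_1+(1-q)z'$, where $q=p_1$ and $z'$ is the weighted average of the other points. Let each answer move $q$ by $\pm\min\{\delta/2,q,1-q\}$. At $q=1$, finish with label 1 and keep the position constant thereafter. At $q=0$, repeat with the other points. Since $q$ is a bounded martingale, the labels have the required probabilities.

A step of size $\delta/2$ raises the expectation of $q^2$ by $\delta^2/4$. A shorter step ends the walk with probability at least $1/2$. Each walk thus takes at most $4\delta^{-2}+2$ steps in expectation. From any history, the expected remaining time is at most $6J\delta^{-2}$. Apply Markov's inequality $k$ times. ∎

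For each $j\in T$, the $j$th *revealing script* applies the lemma to split $x^\circ$ into the vertices of $\Delta(T)$, with vertex $j$ taken first. By (3.1), an expert who finishes has revealed her type exactly. Her first answer is $+$ with probability

$$\frac12+\frac{|T|}2\min\left\{\frac\delta2,\frac1{|T|}\right\}\left(f_\theta(j)-\frac{1-f_\theta(j)}{|T|-1}\right)\tag{3.2}$$

in state $\theta$. This is a strictly increasing affine function of $f_\theta(j)$.

### 3.3 Interviews and recommendations

Fix a finite set $\mathcal S$ of scripts of mesh $\delta$ that start at $x^\circ$ and include the revealing scripts. Fix also a maximum length $R$ and a share $\gamma\in(0,1]$.

Each expert is independently designated *routine* with probability $\gamma$. A routine expert receives a uniformly drawn script. The platform also draws her *planned length* $K_i$, which equals $k$ with probability $2^{-k}$ for $1\le k<R$ and equals $R$ otherwise. She is told neither her status nor $K_i$.

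Routine experts give their first answers before anything else happens. For each $j$, the platform computes the fraction of the panel that is routine, holds the $j$th revealing script and answers $+$. It inverts (3.2) to estimate $f_\theta$ and selects a nearest state $\hat\theta$. By Hoeffding's inequality, for every $r>0$ there is $c>0$ such that

$$\sup_\theta\mathbb P_\theta\big(\|f_{\hat\theta}-f_\theta\|\ge r\big)\le e^{-cn}\quad\text{for large }n.\tag{3.3}$$

This bound does not involve $R$, and it holds even if one expert answers arbitrarily. It also holds for the estimate $\hat\theta_i$ that omits expert $i$. Let $\hat a_i$ be a best action in $A_+$ at $\hat\theta_i$.

A *schedule* uses the answers received so far to assign scripts to the remaining experts and to end each interview after between 1 and $R$ answers. It may prolong a routine interview beyond $K_i$ but may not shorten it.

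Once all interviews have ended, each expert receives a recommendation in $A_+$ and makes her final forecast. The schedule chooses the recommendations of non-routine experts. A routine expert is recommended $\hat a_i$, except that with probability

$$\xi=\xi_0+y_h\cdot f_{\hat\theta_i}\tag{3.4}$$

she is recommended a uniform draw from $A_+$. Here the *node* $h$ consists of her script and first $K_i$ answers. The constant $\xi_0$ and the vectors $y_h$ will be chosen below.

A *plan* lists $R$ answers for each script. It contains the node $h=(s,g)$, where $1\le|g|\le R$, if its list for $s$ begins with $g$. Put

$$m_h=\frac{\gamma\,\mathbb P(K_i=|g|)}{|\mathcal S|}\ \ge\ m:=\frac{\gamma\,2^{-R}}{|\mathcal S|}.$$

We compare the actual schedule with a hypothetical one that may use the true state. In a *reference schedule*, routine interviews end at their planned lengths. Each non-routine expert receives a script and a length that depend only on $\theta$, and is recommended the optimal action. Wages are computed by the formula $w$, and we require $w(x_i,\pi_i)=w(x^\circ,\pi_i)$ for a non-routine expert, whatever she answers.

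To couple the two schedules, draw in advance the platform's lotteries and each expert's $R$ answers to every script. A schedule is *$\eta$-close* to a reference schedule if they produce the same scripts, lengths and recommendations with probability at least $1-\eta$. This must hold whenever one expert uses an arbitrary plan and the others follow their scripts.

### 3.4 Paying with feedback

**Proposition 3.3.** *Let $\beta>0$. There are $\delta,\eta_0,\xi_0>0$, depending only on $\beta$ and the other primitives, with the following property. Fix $\gamma$ and $|\mathcal S|$. For all large $n$, every $R$, and every schedule that is $\eta_0m$-close to a reference schedule, the vectors $y_h$ can be chosen so that following the scripts and obeying the recommendations is a sequential equilibrium. If $\phi$ is Lipschitz and $\beta\le1$, one can take $\delta$ proportional to $\beta$.*

*Proof.* **Constants.** Let $F$ be the span of the vectors $f_\theta$, and let $\bar u(\theta)$ be the average of $u(a,\theta)$ over $A_+$. Define

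$$G=\mathbb E\big[(\max_au(a,\theta)-\bar u(\theta))\,f_\theta f_\theta^\top\big],\qquad G_n=\mathbb E\big[(u(\hat a_i,\theta)-\bar u(\theta))\,f_\theta f_{\hat\theta_i}^\top\big].$$

Both matrices map $F$ into $F$. The scalar weight in $G$ is almost surely positive and the prior has full support, so $G$ is positive definite on $F$. Define also

$$b=\min_{t\in T,\ a\in A_+,\ a'\ne a}\mathbb E\big[f_\theta(t)\mathbf 1\{\theta\in\Theta_a\}(u(a,\theta)-u(a',\theta))\big]\in(0,1].$$

By (3.3) and Assumption 2.1, $\hat a_i$ is optimal with probability tending to one, and $G_n\to G$. Take $n$ so large that $\hat a_i$ is suboptimal with probability at most $b/4$ and, on $F$,

$$\|G_n^{-1}\|\le B:=2\|G^{-1}\|.$$

Set $\xi_0=b/8$. Choose $\delta\le1$ and $\eta_0\le b/4$ so that

$$B\{2\Omega(\delta)+(1+\beta)\eta_0\}\le\beta\xi_0/2.\tag{3.5}$$

These choices do not depend on $n$. We will find $y_h$ with $\|y_h\|\le\xi_0/2$. In particular, $\xi$ will lie in $[0,2\xi_0]$.

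**Wages.** Every answer string has positive probability by (3.1). Add uniform trembles of a common vanishing size at every choice. The law of a final forecast, given the recommendation, is then independent of type. In the limit, positions are those prescribed by the scripts, whatever the final forecasts are. Disobedience therefore leaves the wage unchanged.

**Obedience.** Fix expert $i$, a type $t$, a node $h$, a recommendation $a$ and an alternative $a'$. Under a plan containing $h$, the gain from $a$ over $a'$ has the sign of

$$\mathbb E\big[f_\theta(t)\,\mathbf 1\{\text{interview ends at }h,\ a\text{ recommended}\}\,(u(a,\theta)-u(a',\theta))\big].$$

Under the reference schedule, the event that she is non-routine contributes a nonnegative amount. The event that she is routine contributes at least $m_h(b-2\xi_0-b/4)=m_hb/2$. Passing to the actual schedule changes the expectation by at most $\eta_0m\le m_hb/4$. Obedience is thus strictly optimal for every type after every answer string.

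**Indifference.** Under a fixed plan followed by obedience, $t_i$ is independent of $(Z,Y)$ given $\theta$. Coordinate $t$ of the vector $\mathbb E[U_if_\theta]$ is therefore $\mathbb P(t_i=t)$ times the expected payoff of type $t$. We make this vector the same for all plans.

First set every $y_h$ to zero. For a plan containing $h$, let

$$v_h=\mathbb E\big[\mathbf 1\{\text{interview ends at }h\}\,U_if_\theta\big]\in F.$$

This does not depend on the rest of the plan. Let $v_h^\circ$ be the same quantity under the reference schedule. Closeness gives $\|v_h-v_h^\circ\|\le(1+\beta)\eta_0m_h$.

Under the reference schedule, her answers affect neither $\pi_i$ nor her recommendation. Write her wage as $w(x^\circ,\pi_i)$ plus the increments caused by her successive answers. For every plan,

$$\sum_{h\in\text{plan}}v^\circ_h=\bar v+\sum_{h\in\text{plan}}e_h,$$

where $\bar v$ is independent of the plan. For $h=(s,g)$, with $h^-$ obtained by deleting the last answer, the increment term is

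$$e_h=\mathbb E\big[\mathbf 1\{\text{routine, script }s,\ K_i\ge|g|\}\,(w(x_h,\pi_i)-w(x_{h^-},\pi_i))\,f_\theta\big]\in F.$$

Since $\mathbb P(K_i\ge k)\le2\,\mathbb P(K_i=k)$, we have $\|e_h\|\le2m_h\Omega(\delta)$.

Now restore the vectors $y_h$. They affect no position. By (3.4), they change the payoff vector of a plan by exactly $-\beta\sum_{h\in\text{plan}}m_hG_ny_h$. Choose

$$y_h=\frac{G_n^{-1}(e_h+v_h-v_h^\circ)}{\beta m_h}.$$

Then $\|y_h\|\le\xi_0/2$ by (3.5), and every plan has payoff vector $\bar v$.

During the interview, she observes only her script, her own answers and the fact that questioning continues. Every such history is reached with positive probability under any plan consistent with it, whatever her type. Comparing plans that differ only from that history onward shows that she is indifferent there. Following the script is sequentially optimal. ∎

The bound on $y_h$ does not grow with $R$. A long interview may destroy an expert's reputation, and she is never repaid for that whole loss. She is compensated for each answer in expectation, at the time she gives it.

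## 4. First-best feedback

### 4.1 Hiding close calls among long interviews

**Theorem 4.1.** *Let $\beta>0$ and $0<\varepsilon<1$. There are $R$ and $c>0$ such that, for all large $n$, some protocol has a sequential equilibrium with loss at most*

$$\mathcal L^*_{\lceil(1-\varepsilon)n\rceil}+e^{-cn}.$$

*Each expert answers at most $R$ binary questions before her final forecast. If $\phi$ is Lipschitz and $\beta\le1$, then $R=O(\beta^{-2}\log(2/\varepsilon))$.*

*Proof.* Take $\delta$ and $\eta_0$ from Proposition 3.3. Let $\gamma=1$, and let $\mathcal S$ consist of the revealing scripts. Set

$$R=\lceil12|T|\delta^{-2}\rceil\,\lceil\log_2(2|T|/\varepsilon)\rceil.$$

By Lemma 3.2 and (3.1), type $t$ finishes script $s$ within $R$ answers with some probability $q(s,t)\ge1-\varepsilon/2$.

Choose $r>0$ so that, with prior probability at least $1-\eta_0m/2$, the open ball of radius $2r$ about $\theta$ lies in a single $\Theta_a$. Assumption 2.1 makes this possible. Call the case *clear for $a$* if the open ball of radius $r$ about $\hat\theta$ lies in $\Theta_a$. In a clear case, all interviews end as planned. Otherwise all continue to length $R$.

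By (3.3), the case fails to be clear with probability at most $\eta_0m$ for large $n$, even if one expert deviates. The schedule is thus $\eta_0m$-close to the one that always stops as planned, and Proposition 3.3 supplies the equilibrium.

To bound the loss, we exhibit one decision rule. In a case that is clear for $a$, choose $a$. This is optimal unless $\|f_{\hat\theta}-f_\theta\|\ge r$, which is exponentially unlikely.

For the other cases, consider the following rule based on all $R$ answers of every expert. Discard those who have not finished. The type of a finished expert is known, and we retain her with probability $(1-\varepsilon/2)/q(s,t)$. Experts are then retained independently with probability $1-\varepsilon/2$, whatever the state and types. The retained types form an independent sample from $f_\theta$. Except with exponentially small probability, there are at least $\lceil(1-\varepsilon)n\rceil$ of them. Apply the first-best rule to that many.

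If this rule were applied to the pre-drawn answers in every case, its loss would be at most $\mathcal L^*_{\lceil(1-\varepsilon)n\rceil}$ plus an exponentially small term. Loss is pointwise nonnegative, so using the rule only in unclear cases contributes no more. In those cases all the answers it needs are on the record. The decision maker's optimal rule does at least as well. ∎

The exponential term is negligible when the state varies continuously.

**Corollary 4.2.** *Suppose $\Theta$ is connected and $\beta>0$. For every $\varepsilon\in(0,1)$,*

$$\mathcal L_n^*\le\mathcal L_n\le(1+o(1))\,\mathcal L^*_{\lceil(1-\varepsilon)n\rceil}.$$

*If $n^\alpha\mathcal L^*_n$ has a finite positive limit for some $\alpha>0$, then $\mathcal L_n/\mathcal L_n^*\to1$.*

*Proof.* The closures of the sets $\Theta_a$ cover $\Theta$. By connectedness, some $\theta^*$ belongs to two of them. On the open ball $N$ of radius $r<f_*$ about $\theta^*$, we have $f_\theta\ge(1-r/f_*)f_{\theta^*}$ coordinatewise. Hence

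$$\mathcal L^*_k\ge(1-r/f_*)^k\min_a\int_N\big(\max_{a'}u(a',\theta)-u(a,\theta)\big)\,\mu(d\theta).$$

The minimum is positive because $N$ meets two of the open sets $\Theta_a$. As $r$ is arbitrary, $\mathcal L^*_k$ decays more slowly than any exponential. Theorem 4.1 now gives the first claim. Under the last hypothesis, $\limsup\mathcal L_n/\mathcal L_n^*\le(1-\varepsilon)^{-\alpha}$ for every $\varepsilon$. ∎

Polynomial decay is the usual rate in smooth problems. Section 6.2 verifies it for a threshold decision. Neither result assumes that sealed reporting has an informative equilibrium.

### 4.2 Strict best replies

Randomisation can be replaced by small private tastes, in the spirit of Harsanyi (1973). Suppose that before each answer the expert privately draws an independent shock $\zeta$, uniform on $[-\kappa,\kappa]$. It is added to her payoff if she answers $+$.

**Proposition 4.3.** *Suppose the vectors $f_\theta$ span $\mathbb R^T$. For all sufficiently small $\kappa>0$, independently of $n$, Theorem 4.1 holds with pure strategies and almost surely unique best replies.*

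*Proof.* Let $p_h(t)$ be the scripted probability that type $t$ gives the last answer in $h$. Under a plan containing $h$, define

$$d_h(t)=-\kappa(1-p_h(t))^2\,\mathbb P(t_i=t,\ \text{the last question in }h\text{ is asked}).$$

Then $d_h\in F=\mathbb R^T$ and $\|d_h\|\le3\kappa m_h$. Subtract $G_n^{-1}d_h/(\beta m_h)$ from $y_h$. If $3B\kappa/\beta\le\xi_0/2$, we still have $\xi\in[0,2\xi_0]$, so obedience remains strict.

Excluding shocks, a plan now has payoff vector $\bar v+\sum_{h\in\text{plan}}d_h$. Consider a question at which the scripted probability of $+$ is $p$. It is as if answering $+$ paid $\zeta-\kappa(1-p)^2$ and answering $-$ paid $-\kappa p^2$. The first is larger exactly when $\zeta>\kappa(1-2p)$, an event of probability $p$. The expected maximum of the two is zero. By backward induction, this cutoff is the almost surely unique best reply at every question. It reproduces the script. ∎

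## 5. Feedback with two states

### 5.1 Attaining the first-best error probability

In the *binary problem*, $\Theta=A=\{0,1\}$, the states are equally likely, $Y=\theta$, and $u(a,\theta)=\mathbf 1\{a=\theta\}$. The loss is the probability of error. By Chernoff (1952), $\mathcal L_n^*\le e^{-nC}$ and $\mathcal L_n^*=e^{-nC+o(n)}$, where

$$C=-\log\min_{0\le\lambda\le1}\sum_tf_1(t)^\lambda f_0(t)^{1-\lambda}.$$

The exponential term in Theorem 4.1 may now dominate. The platform needs much stronger evidence before it declares a case clear. It can obtain such evidence from messages that do not affect reputation in the state it believes to be true.

Call a finite garbling $M$ of the type *neutral in state $\theta$* if $M$ and ability are independent conditional on that state. An expert who knows her ability could, for example, report which quantile of her own ability class her evidence falls in. Let $D_\theta$ be the supremum, over messages neutral in state $\theta$, of

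$$\mathrm{KL}_\theta(M)=\sum_j\mathbb P_\theta(M=j)\log\frac{\mathbb P_\theta(M=j)}{\mathbb P_{1-\theta}(M=j)}.$$

Put $D=\min\{D_0,D_1\}$.

**Theorem 5.1.** *In the binary problem, for every $\beta>0$ and $0<\Gamma<D$,*

$$\mathcal L_n\le(1+o(1))\big(\mathcal L^*_n+e^{-n\Gamma}\big).$$

*In particular, if $D>C$, then $\mathcal L_n/\mathcal L_n^*\to1$.*

*Proof.* **Scripts.** Choose $\gamma>0$ and messages $M_0,M_1$, neutral in their respective states, with $(1-\gamma)\mathrm{KL}_\theta(M_\theta)>\Gamma$. Delete unused message values. Let $J$ bound both $|T|$ and the number of values of each message. Set

$$\varepsilon=n^{-2},\qquad R_1=\lceil12J\delta^{-2}\rceil\lceil\log_2(|T|/\varepsilon)\rceil,\qquad R=2R_1.$$

Write $\mathbb P(M_\theta=j\mid t)=|T|p_jz_j(t)$ with $z_j\in\Delta(T)$, so that $x^\circ=\sum_jp_jz_j$. Script $s_\theta$ applies Lemma 3.2 to this decomposition for $R_1$ answers. It then splits the position reached into vertices. Let $\mathcal S$ consist of $s_0$, $s_1$ and the revealing scripts.

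By (3.1), type $t$ finishes the first half of $s_\theta$ with label $j$ with probability at most $\mathbb P(M_\theta=j\mid t)$, and fails to finish it with probability at most $\varepsilon$. Every script reveals every type within $R$ answers with probability at least $1-\varepsilon$.

In state $\theta$, the positions that leave the posterior over ability unchanged form a convex set. By neutrality it contains each $z_j$. The wage in state $\theta$ is therefore constant throughout the first half of $s_\theta$.

**Schedule.** Give each non-routine expert the first half of $s_{\hat\theta}$ and, at the end, the recommendation $\hat\theta$. Using the pre-drawn answers to $s_\theta$, let $\Lambda_\theta$ be the sum over non-routine experts of

$$\log\frac{\mathbb P_\theta(M_\theta=j)}{\mathbb P_{1-\theta}(M_\theta=j)},$$

where $j$ is the label reached. An unfinished expert contributes zero. The platform observes $\Lambda_{\hat\theta}$. If $\Lambda_{\hat\theta}\ge n\Gamma$, the case is clear and no interview is prolonged. Otherwise all continue to length $R$.

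The reference schedule gives non-routine experts the first half of $s_\theta$ and recommends $\theta$. In state $\theta$, the variable $\Lambda_\theta$ is a sum of $n$ independent bounded terms, whose common mean tends to $(1-\gamma)\mathrm{KL}_\theta(M_\theta)>\Gamma$. By Hoeffding's inequality and (3.3), the schedules differ with exponentially small probability, even if one expert deviates. Since $R=O(\log n)$, the quantity $m$ is only polynomially small. Proposition 3.3 applies.

**Error.** In a clear case choose $\hat\theta$. In state $1-\theta$, an error requires $\Lambda_\theta\ge n\Gamma$. The bounds on the label probabilities give $\mathbb E_{1-\theta}[e^{\Lambda_\theta}]\le(1+\varepsilon)^n$. Such errors thus have probability at most $(1+\varepsilon)^ne^{-n\Gamma}$.

Otherwise retain finished experts as in Theorem 4.1, with overall retention probability $1-\varepsilon$, and apply the first-best rule to those retained. Given the state and types, routine experts are retained independently with this probability. So are non-routine experts, conditional also on everything concerning the routine experts. The retained set is consequently independent of the state and types.

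Let $\kappa_0=\sum_t\min\{f_0(t),f_1(t)\}>0$. For $p,p'\ge0$,

$$\sum_t\min\{pf_0(t),p'f_1(t)\}\ge\kappa_0\min\{p,p'\},$$

so $\mathcal L^*_{k+1}\ge\kappa_0\mathcal L^*_k$. The number of discarded experts is binomial with parameters $(n,\varepsilon)$. The total loss is therefore at most

$$(1+\varepsilon/\kappa_0)^n\mathcal L_n^*+(1+\varepsilon)^ne^{-n\Gamma}.\tag{5.1}$$

Both multipliers tend to one. If $D>C$, choose $\Gamma>C$. ∎

The proof also works with a small constant $\varepsilon$. By (5.1), any error exponent below $\min\{C,D\}$ is attainable with interviews of bounded length. For a given exponent and Lipschitz $\phi$, the length is $O(\beta^{-2})$ as $\beta\to0$.

### 5.2 The two-signal model

In Lukyanov (2025), an expert knows her ability $\tau\in\{L,H\}$, which is high with probability $\omega$. She observes two conditionally independent binary signals with precisions $p_{\tau1}$ and $p_{\tau2}$. Her type consists of her ability and both signals. Our platform starts questioning after both have arrived.

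**Corollary 5.2.** *Let $(p_{L1},p_{L2},p_{H1},p_{H2})=(11/20,\,5/8,\,33/40,\,19/20)$. For every $\omega\in(0,1)$ and every $\beta>0$, we have $\mathcal L_n/\mathcal L^*_n\to1$.*

*Proof.* By symmetry, $D_0=D_1$ and the minimum defining $C$ is at $\lambda=1/2$. Thus

$$e^{-C}=\sum_\tau4\,\mathbb P(\tau)\sqrt{p_{\tau1}(1-p_{\tau1})p_{\tau2}(1-p_{\tau2})}>0.33\,\omega+0.96\,(1-\omega).$$

Let a low expert send $M=1$ exactly when her second signal is one. Let a high expert send $M=1$ with probability $500/627$ when both signals are one, and never otherwise. In state one, both abilities send $M=1$ with probability $5/8$, so $M$ is neutral there. In state zero, the probabilities are $3/8$ for low ability and less than $0.007$ for high ability.

Put $\psi(1)=2$ and $\psi(0)=2^{-5/3}<0.315$. Then $\mathbb E_1\log\psi(M)=0$, and Jensen's inequality gives

$$e^{-\mathrm{KL}_1(M)}\le\mathbb E_0\psi(M)<0.329\,\omega+0.947\,(1-\omega).$$

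Hence $D>C$. ∎

At $\omega=2/5$, the first-best exponent is about $0.342$. If all $n$ experts played the sealed equilibrium computed in that paper, the Chernoff exponent of their reports would be about $0.154$. Sincere reports of both signals would raise it only to about $0.186$. Most of the gain comes from experts revealing their ability when the decision is close.

## 6. What the first best requires

Throughout this section, ability is $H$ or $L$ and is determined by the type. It is high with probability $\omega\in(0,1)$ in every state, and the wage $W_i$ is the posterior probability of $H$. A protocol is *sealed* if each expert's exchanges depend only on her own reports and on lotteries drawn at the outset.

### 6.1 Why ability stays hidden

An ex ante incentive constraint cannot exclude revelation on a rare event, and the preceding results use only rare events. We need a bound that holds however the platform steers the conversation. To obtain it, we keep the equilibrium strategies fixed and draw types independently from an arbitrary strictly positive $Q\in\Delta(T)$. We also write $Q$ for the resulting law of play, and put $p_i=Q(\tau_i=H\mid Z)$.

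**Lemma 6.1.** *There is $c>0$, depending only on $Q$, $f_*$ and $\omega$, with the following property. Suppose $0\le\beta\le c$ and either*

*(a) each expert makes at most $R$ reports, with $R\beta^2\le c$; or*

*(b) the protocol is sealed.*

*Then $\mathbb E_Q[p_i(1-p_i)]\ge c$ for every expert, in every equilibrium and for every $n$.*

*Proof.* **Imitation.** Fix a private history $h$ of expert $i$ that has positive probability. By the product form in Section 3.1, the joint law of $(\theta,t_i)$ at $h$ is proportional to $\lambda(d\theta)f_\theta(t)x(t)$ for some probability measure $\lambda$. Given $\theta$, the payoff from a continuation strategy does not depend on the type who uses it.

The posteriors over $\theta$ of any two types have density ratio at least $f_*^2$. Let $V_t\in[0,1+\beta]$ be the best continuation payoff of type $t$. Since types can imitate each other,

$$V_t\ge f_*^2V_{t'},\qquad1+\beta-V_t\ge f_*^2(1+\beta-V_{t'})\quad\text{for all }t,t'.\tag{6.1}$$

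**One report.** Consider a report made with positive probability at $h$. Each type who makes it obtains $V_t$. By iterated expectations, the mean wage of those who make it equals the share of them who have high ability.

Put $k_t=\int f_\theta(t)\lambda(d\theta)/Q(t)$. If $\nu$ is the posterior over her type under $Q$ after the report, the equilibrium posterior is proportional to $\nu_tk_t$. Therefore

$$0\le\sum_t\nu_tk_t\big(V_t-\mathbf 1\{t\text{ is high}\}\big)\le\beta\sum_t\nu_tk_t.$$

Let $d_t=k_t(1+\beta-V_t)$ for high types and $d_t=k_tV_t$ for low types. Write $\nu=p\alpha+(1-p)\chi$, where $\alpha$ and $\chi$ are the posteriors within the high and low types. The last display implies

$$|p\,(\alpha\cdot d)-(1-p)(\chi\cdot d)|\le B_1\beta.\tag{6.2}$$

Here $B_1,B_2,\ldots$ depend only on $Q$ and $f_*$. Averaging over reports shows that (6.2) also holds before the report.

By (6.1), we may take $B_1$ so that coordinates of $d$ within an ability class differ by a factor of at most $B_1$. We may also assume that all coordinates in one class are at least $1/B_1$. This holds for the low class if some $V_t\ge1/2$, and for the high class otherwise.

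Let $\ell=\log(p/(1-p))$. Fix a bound $\bar\ell$, to be chosen later, and suppose $|\ell|\le\bar\ell$ before the report. At that point one of the two terms in (6.2) is at least $1/(B_1(1+e^{\bar\ell}))$. For small $\beta$, both are at least half this number. Every coordinate of $d$ is then at least

$$\varepsilon'=\frac1{2B_1^2(1+e^{\bar\ell})}.$$

Both before and after the report, the two terms therefore sum to at least $\varepsilon'$. For small $\beta$, each is at least $\varepsilon'/4$, and their logarithms differ by at most $4B_1\beta/\varepsilon'$. Writing $\Delta$ for the change caused by the report, we obtain

$$|\Delta\ell|\le B_1(\|\Delta\alpha\|+\|\Delta\chi\|)+\eta,\qquad\eta=8B_1\beta/\varepsilon'.\tag{6.3}$$

Apart from $\eta$, ability can be revealed only by revealing something within an ability class.

**Many reports.** In case (a), suppose $R\eta^2\le1$. Follow the record step by step, and stop when $|\ell|>\bar\ell$ or the protocol ends. Only expert $i$'s reports move $(\ell,\alpha,\chi)$.

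Let $\mathbb E^H$ and $\mathbb E^L$ denote expectations under $Q$ given her ability. Then $\alpha$ is a martingale given $H$, and $\chi$ is a martingale given $L$. The one-step likelihood ratio of $H$ to $L$ is $e^{\Delta\ell}$. Conditional on the past, and with $|\cdot|$ the Euclidean norm, put

$$v_H=\mathbb E^H|\Delta\alpha|^2,\qquad v_L=\mathbb E^L|\Delta\chi|^2.$$

By (6.3), $|\Delta\ell|\le4B_1+1$. The two one-step laws thus have bounded density ratio, and each of their Kullback–Leibler divergences is at most a constant times $\mathbb E^L(\Delta\ell)^2$. Using (6.3) again, both divergences are at most $B_2(v_H+v_L+\eta^2)$.

Let $\Psi=\exp((B_2+1)|\alpha|^2)$, which lies between 1 and $B_3=e^{B_2+1}$. Conditional on the past, Jensen's inequality gives

$$\mathbb E^L\frac{\Psi+\Delta\Psi}{\Psi}=\mathbb E^H\exp\big((B_2+1)\Delta(|\alpha|^2)-\Delta\ell\big)\ge\exp\big(v_H-B_2(v_L+\eta^2)\big).$$

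Consequently $\mathbb E^L\Delta\Psi\ge v_H-B_2B_3(v_L+\eta^2)$.

Sum over her reports up to the stopping time. The martingale property gives $\mathbb E^L\sum v_L\le1$, and $\sum\eta^2\le1$ by assumption. Hence $\mathbb E^L\sum v_H\le B_3(1+2B_2)$. Summing the one-step divergences now yields

$$\mathbb E^L[\ell_0-\ell_{\rm stop}]\le B_4,$$

with $B_4$ independent of $\bar\ell$. Also $\mathbb E^L(\ell_{\rm stop}-\ell_0)^+\le\mathbb E^Le^{\ell_{\rm stop}-\ell_0}\le1$. It follows that $\mathbb E^L|\ell_{\rm stop}|\le|\ell_0|+B_4+2$.

Choose $\bar\ell$ to be twice this bound. Given low ability, the protocol ends with $|\ell|\le\bar\ell$ with probability at least $1/2$. This bounds $\mathbb E_Q[p_i(1-p_i)]$ away from zero. With $\bar\ell$ fixed, all the smallness requirements hold when $c$ is small.

**Sealing.** In case (b), apply (6.1) at the start of the game. Some type earns at least $\omega$, so

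$$\mathbb E[W_i(1-W_i)]=(1-\omega)\,\mathbb E[W_i\mid L]\ge(1-\omega)(f_*^2\omega-\beta).$$

By Jensen's inequality, the same lower bound applies to

$$\sum_h\frac{\mathbb P(H,h)\,\mathbb P(L,h)}{\mathbb P(h)},$$

where $h$ ranges over her terminal private histories. Under sealing, the law of $h$ given her type depends on neither the state nor the other types. Replacing $\mathbb P$ by $Q$ therefore changes each mass by a bounded factor. The sum then becomes $\mathbb E_Q[p_i(1-p_i)]$. ∎

### 6.2 The cost of short or sealed protocols

Fix $f_0$ and $f_1$ such that no high type has the same likelihood ratio $f_1(t)/f_0(t)$ as a low type. This holds in Corollary 5.2. Besides the binary problem, consider the *threshold problem*. There $\theta$ is uniform on $[0,1]$, $f_\theta=(1-\theta)f_0+\theta f_1$, $Y=\theta$, and the payoff is one for correctly stating whether $\theta>1/2$ and zero otherwise.

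**Theorem 6.2.** *There is $c>0$ such that the following holds for all large $n$. Suppose $0\le\beta\le c$, and the protocol either is sealed or allows each expert at most $R$ reports with $R\beta^2\le c$. Then every equilibrium has loss at least $e^{cn}\mathcal L^*_n$ in the binary problem and at least $(1+c)\mathcal L_n^*$ in the threshold problem. At $\beta=0$, these bounds apply to every protocol.*

*Proof.* In the binary problem, let $\lambda\in(0,1)$ attain the minimum defining $C$. Put $Q=e^Cf_1^\lambda f_0^{1-\lambda}$ and $\psi=\log(f_1/f_0)$. In the threshold problem, put $Q=f_{1/2}$ and $\psi=(f_1-f_0)/Q$. In both cases $\mathbb E_Q\psi=0$, and $\psi$ never takes the same value at a high and a low type.

Under $Q$, types are independent given $Z$. Define

$$S=\sum_i\mathbb E_Q[\psi(t_i)\mid Z],\qquad V=\sum_i\operatorname{Var}_Q(\psi(t_i)\mid Z).$$

Each variance is bounded, and is at least a constant times $p_i(1-p_i)$. Lemma 6.1 thus bounds $\mathbb E_QV/n$ away from zero. Also $\mathbb E_QS^2\le n\,\mathbb E_Q\psi^2$. For some $c_1>0$, the event

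$$\mathcal E=\{V\ge c_1n,\ |S|\le\sqrt n/c_1\}$$

consequently has $Q$-probability at least $c_1$.

**Binary problem.** For every record $z$,

$$\mathbb P_0(z)=e^{-nC}Q(z)\prod_i\mathbb E_Q[e^{-\lambda\psi(t_i)}\mid z].$$

The formula for $\mathbb P_1(z)$ has $1-\lambda$ in place of $-\lambda$. A bounded variable $X$ satisfies $\log\mathbb Ee^X\ge\mathbb EX+c'\operatorname{Var}X$, where $c'>0$ depends only on the bound. On $\mathcal E$, both probabilities are therefore at least $Q(z)e^{-nC+c_2n}$ for some $c_2>0$ and large $n$. The loss is $\frac12\sum_z\min\{\mathbb P_0(z),\mathbb P_1(z)\}$, and $\mathcal L_n^*\le e^{-nC}$. The claim follows.

**Threshold problem.** Put

$$I_\pm=\int_0^{1/2}\prod_i(1\pm y\psi(t_i))\,dy,\qquad X=n^{-1/2}\sum_i\psi(t_i),\qquad\sigma^2=\mathbb E_Q\psi^2.$$

A rule $a(Z)$ has loss $\mathbb E_Q[I_+\mathbf 1\{a=0\}+I_-\mathbf 1\{a=1\}]$, while $\mathcal L_n^*=\mathbb E_Q\min\{I_+,I_-\}$.

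Outside an event of probability $o(n^{-1/2})$, the average of $\psi(t_i)^2$ is within $n^{-1/4}$ of $\sigma^2$. On such type profiles, uniformly for bounded $X$,

$$\sqrt n\,I_\pm=\int_0^\infty e^{\pm yX-y^2\sigma^2/2}\,dy+o(1).\tag{6.4}$$

This follows by Taylor expansion and dominated convergence, using $\log(1+x)\le x-x^2/8$ for $|x|<1$. The same inequality bounds $\sqrt n\min\{I_+,I_-\}$ on these profiles for all $X$. By the central limit theorem, $\sqrt n\,\mathcal L_n^*$ has a finite positive limit.

By (6.4), there is $c_3>0$ such that $I_+-I_-\ge c_3/\sqrt n$ when $X\in[1,2]$, and $I_--I_+\ge c_3/\sqrt n$ when $X\in[-2,-1]$. Given a record in $\mathcal E$, the variable $X$ is a sum of independent terms of size $O(n^{-1/2})$. Its mean is bounded, and its variance is bounded above and away from zero. By the Berry–Esseen theorem, each of the two intervals has conditional probability bounded away from zero.

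Whichever action is taken at such a record, it is the inferior action on one of the intervals. The loss therefore exceeds $\mathcal L_n^*$ by at least a constant times $n^{-1/2}$. ∎

The proof shows that the threshold problem satisfies the last hypothesis of Corollary 4.2. In that problem, $\mathcal L_n/\mathcal L_n^*$ tends to one for every $\beta>0$ and stays bounded away from one at $\beta=0$. For a sufficiently small fixed tolerance, the interview length needed to come within that tolerance is of exact order $\beta^{-2}$ as $\beta\to0$.

### 6.3 When talent is rare

The conclusion $\mathcal L_n/\mathcal L_n^*\to1$ in Theorem 5.1 can fail without a condition such as $D>C$.

**Proposition 6.3.** *In the binary problem, suppose low experts have no signal and high experts have one symmetric binary signal of precision $p\in(1/2,1)$. There is $B'$, depending only on $p$, such that*

$$\mathcal L_n\ge\tfrac14e^{-B'\omega(\omega+\beta)n}.$$

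*Since $C\ge\omega(1-2\sqrt{p(1-p)})$, the first-best exponent is unattainable when $\omega+\beta$ is small.*

*Proof.* Fix a protocol and an equilibrium. By Lemma 3.1, $\mathbb P_0(Z)/\mathbb P_1(Z)=\prod_iX_i$, where

$$X_i=\mathbb E_1[f_0(t_i)/f_1(t_i)\mid Z].$$

In state one, $X_i$ has mean one, is at least $(1-p)/p$, and satisfies $|X_i-1|\le W_i\,p/(1-p)$. Thus $\mathbb E_1[-\log X_i]$ is at most a constant times $\mathbb E_1W_i^2=\omega\,\mathbb E_1[W_i\mid H]$.

A low expert's expected wage is $\mathbb E[W_i(1-W_i)]/(1-\omega)\le\omega$, so her payoff is at most $\omega+\beta$. She assigns probability $1/2$ to state one and can imitate either high type. Hence $\mathbb E_1[W_i\mid H]\le2(\omega+\beta)$.

The Kullback–Leibler divergence of $\mathbb P_1$ from $\mathbb P_0$ on records is therefore at most $B'\omega(\omega+\beta)n$. The inequality $\sum_z\min\{\mathbb P_0(z),\mathbb P_1(z)\}\ge\frac12e^{-\mathrm{KL}}$ of Bretagnolle and Huber (1979) gives the bound on $\mathcal L_n$. Finally, $e^{-C}=1-\omega+2\omega\sqrt{p(1-p)}$. ∎

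## 7. Conclusion

Must an institution choose between holding experts to their words and learning what they know? In a large panel facing a discrete decision about a continuous state, it need not. Any concern for accuracy gives peer feedback a value to the expert. Gradual questioning and random termination let that small value offset a large reputational stake, as long as full revelation is needed only rarely. Without a concern for accuracy, experts who know their ability keep part of it hidden even on rare histories.

Two questions remain open. The optimal error exponent with two states is not determined when $D<C$. We also do not know whether the first best can be approached by a protocol whose equilibria all perform well, or by one that does not depend on the exact form of the experts' payoffs.
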